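# CRESTED PRODUCTS OF ARBITRARY MARKOV CHAINS: JORDAN FORM AND CUTOFF

Claude

*Autonomous unpublished manuscript*

The spectral theory of the two crested products of D'Angeli and Donno was developed for reversible products, and reversibility forces every resampled factor to be symmetric. We remove this restriction. For arbitrary stochastic matrices, resampling laws and weights, we give the spectrum of both products and the complete Jordan form of the first one. The same is done for the generalized crested product over any series-parallel poset. For any other pattern of resampling, and for the second crested product over any chain on subsets, the Jordan form is obtained outside an explicit exceptional set of weights. We also decide when a product of reversible factors is diagonalizable for all weights.

Finally, we estimate the total variation distance to equilibrium of the second crested product, uniformly in all its parameters. For fixed weights, cutoff occurs exactly when the number of particles diverges.

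**1. Introduction.** In [5], D'Angeli and Donno introduced two products of finite Markov chains in which some coordinates move by prescribed transition matrices while others are resampled uniformly. They diagonalized the first crested product in [5, Theorem 4.3] and the second in [5, Theorem 7.14]. The latter result extends the analysis of the nonbinary Johnson scheme in [4]. In [6, Theorem 3.5] they extended the first result to products indexed by a poset, and this is the most general earlier statement known to us.

All these proofs use that the nonconstant eigenfunctions of a resampled factor have zero sum. This holds when the product is reversible, that is, when these factors are symmetric. Some such assumption is necessary: a nested product of $n$ reversible two-state chains can have a Jordan block of size $n$ (Example 6.5).

The natural problem is therefore to find the Jordan form of the first crested product with no assumption on the factors or on the weights. Our main result, Theorem 6.3, solves it. The Jordan forms of the factors do not determine that of the product. However, if one also records the position of the resampling law in each Jordan block, the resulting data obey explicit rules under crossing (Section 5) and nesting (Section 6). For diagonalizable factors, and so for all the factors admitted in [5], the answer is the counting formula of Corollary 6.4.

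Section 4 treats an arbitrary pattern of resampling, which need not come from a poset. We obtain the spectrum, the stationary law and a sharp criterion for diagonalizability. In Section 7 we analyse the second crested product with the Bernoulli–Laplace chain replaced by any chain on subsets. For the original model we then locate the mixing time within an additive error, for all numbers of sites and particles.

Three limitations remain. Outside the series-parallel class, the Jordan form is found only off finitely many hyperplanes of weights; Proposition 6.6 shows what a rule on these hyperplanes would have to compute. For the second product, finitely many weights are likewise excluded. The mixing theorem is in continuous time and assumes that the resampling law is stationary for the factor, as it is in [5].

Several ideas have precedents. Triangularization is the standard way to find the eigenvalues of chains that overwrite information [3, 2]. Principal submatrices enter the spectra of lamplighter walks as they do in Section 7.1 [11]. Nesting is a matrix version of the rank one perturbation that defines the Google matrix, whose Jordan structure is studied in [15, 10]. Nilpotent operators with a marked vector are classified in [1]. Cutoff for the Bernoulli–Laplace chain goes back to [7], and its profiles are in [13]. Related chains with internal states are studied in $L^2$ in [8], and exclusion without internal states on other graphs in [9]. Controlling total variation by one-site quantities follows the approach of [14].

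**2. Basic examples and motivations.**

2.1. *Urns with a hierarchy.* There are $n$ balls, and ball $i$ travels among its urns according to a matrix $P_i$. Each time it is selected, the balls in a prescribed set $H(i)$ are thrown back at random. The $(C,N)$-Ehrenfest model of [5] is the case in which $H(i)$ is either empty or $\{i+1,\dots,n\}$. If a ball that can be thrown back prefers some urns to others, the chain is not reversible.

2.2. *Coloured particles.* There are $h$ particles on distinct sites of an $n$-set. Each has a colour that evolves by a matrix $Q$ and is drawn afresh whenever the particle jumps. Jumps to a uniformly chosen empty site give the crested Bernoulli–Laplace model of [5], and in particular the multi-insect. Section 7.1 also allows exclusion on any graph, symmetric or not.

**3. Preliminaries.** We write $\mathcal M(X)$ for the space of complex measures on a finite set $X$. Measures are row vectors, and matrices act on the right.

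Let $P$ be a stochastic matrix and $\nu$ a probability measure on $X$. Let $J$ be the matrix all of whose rows equal $\nu$, and let $Z$ be the space of measures of mass zero. Then
$$\mathcal M(X)=\mathbb C\nu\oplus Z,\qquad \nu J=\nu,\qquad ZJ=0,\qquad ZP\subseteq Z,\qquad \nu P=\nu+\delta\ \text{ with }\delta\in Z. \tag{1}$$
Put $T=P|_Z$, and let $Z(\lambda)$ be its generalized eigenspaces. We call $\lambda$ *visible* if $\delta$ has a nonzero component in $Z(\lambda)$.

The powers of $P$ are bounded, so the eigenvalue $1$ is semisimple. Hence the Jordan form of $T$ is that of $P$ with one block of size one and eigenvalue $1$ deleted. It also follows that $\delta=\nu(P-I)$ has no component at $1$. Thus **every visible eigenvalue has real part less than $1$**.

We shall meet the following situation twice. A space $V=\bigoplus_\Lambda V_\Lambda$, with projections $\Pi_\Lambda$, is indexed by the vertices of a finite directed graph. The vertices are called *labels*. Each has a rank, and every arrow raises the rank by one. An operator $P=D+\Gamma$ is given such that:

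- $D$ preserves $V_\Lambda$ and has there a single eigenvalue $E(\Lambda)$;
- $\Pi_\Lambda\Gamma\Pi_{\Lambda'}=0$ unless $\Lambda\to\Lambda'$.

A *resonance* is a directed path of positive length whose two ends have the same value of $E$.

LEMMA 3.1. *In this situation the following hold.*

(1) *$P$ and $D$ have the same characteristic polynomial, and*
$$(z-P)^{-1}=\sum_{r\ge0}(z-D)^{-1}\big(\Gamma(z-D)^{-1}\big)^r ,$$
*the sum being finite.*

(2) *If no resonance starts at $\Lambda$, and $0\ne v\in V_\Lambda$ satisfies $vD=E(\Lambda)v$, then*
$$\hat v=\sum_{r\ge0}v\big(\Gamma(E(\Lambda)-D)^{-1}\big)^r$$
*is an eigenvector of $P$ with eigenvalue $E(\Lambda)$. If there is no resonance at all, $P$ is similar to $D$.*

(3) *If $D$ is diagonalizable, then*
$$P^k=\sum_{\Lambda_0\to\cdots\to\Lambda_r}\eta_{k-r}\big(E(\Lambda_0),\dots,E(\Lambda_r)\big)\,\Pi_{\Lambda_0}\Gamma\Pi_{\Lambda_1}\cdots\Gamma\Pi_{\Lambda_r},$$
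*where $0\le r\le k$ and $\eta_j$ is the complete homogeneous symmetric polynomial of degree $j$.*

(4) *If $D$ is diagonalizable, and $\Pi_\Lambda\Gamma\Pi_{\Lambda'}\neq0$ for two labels with $E(\Lambda)=E(\Lambda')$, then $P$ is not diagonalizable.*

PROOF. Part (1) holds because $\Gamma$ raises the rank.

For (2), let $V_{>\Lambda}$ be the sum of the spaces whose labels can be reached from $\Lambda$ by a path of positive length. Both $V_{>\Lambda}$ and $V_\Lambda\oplus V_{>\Lambda}$ are invariant under $D$ and $\Gamma$. On $V_{>\Lambda}$, neither $D$ nor $P$ has the eigenvalue $E(\Lambda)$. So $\hat v$ is well defined, and $\hat v(D-E(\Lambda)+\Gamma)$ telescopes to zero.

Let $\hat V_\Lambda$ be the generalized eigenspace of $P$ for $E(\Lambda)$ inside $V_\Lambda\oplus V_{>\Lambda}$. It is a complement of $V_{>\Lambda}$, so $P$ acts on it as $D$ acts on $V_\Lambda$. If there is no resonance, triangularity gives $V=\bigoplus\hat V_\Lambda$.

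Part (3) is the expansion of $(D+\Gamma)^k$. In (4), we have $\Pi_\Lambda(z-P)^{-1}\Pi_{\Lambda'}=(z-E(\Lambda))^{-2}\Pi_\Lambda\Gamma\Pi_{\Lambda'}$, so the resolvent has a double pole. $\square$

**4. The first crested product.** For $i=1,\dots,n$, let $P_i$ be any stochastic matrix and $\nu_i$ any probability measure on a finite set $X_i$. Define $J_i,Z_i,T_i,\delta_i$ as in Section 3. Choose sets $H(i)\subseteq\{1,\dots,n\}\setminus\{i\}$ and weights $p_i>0$ with sum $1$.

DEFINITION 4.1. The crested product with pattern $H$ is the chain on $X_1\times\cdots\times X_n$ given by
$$P=\sum_{i=1}^n p_i\;P_i\otimes\bigotimes_{j\in H(i)}J_j\otimes\bigotimes_{j\notin H(i)\cup\{i\}}I_j .$$

The *first crested product* corresponds to a partition $\{1,\dots,n\}=C\sqcup N$, with $H(i)=\varnothing$ for $i\in C$ and $H(i)=\{i+1,\dots,n\}$ for $i\in N$. In [6], $H(i)$ is the set of elements strictly below $i$ in a poset. Both [5] and [6] take the $\nu_i$ uniform.

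For $S\subseteq\{1,\dots,n\}$, put $\mathcal A(S)=\{i:H(i)\cap S=\varnothing\}$. A label $\Lambda$ of rank $|S|$ consists of $S$ and an eigenvalue $\lambda_i$ of $T_i$ for every $i\in S$. We set $\lambda_i=1$ for $i\notin S$, and
$$V_\Lambda=\bigotimes_{i\in S}Z_i(\lambda_i)\otimes\bigotimes_{i\notin S}\mathbb C\nu_i,\qquad E(\Lambda)=\sum_{i\in\mathcal A(S)}p_i\lambda_i .$$
An arrow adds to $S$ one index $j\in\mathcal A(S)\setminus S$, together with a visible eigenvalue $\lambda_j$. Let $\partial_j$ replace the factor $\nu_j$ by $\delta_j$. On $V_\Lambda$, define
$$D=\sum_{i\in\mathcal A(S)\cap S}p_iT_i+\sum_{i\in\mathcal A(S)\setminus S}p_iI,\qquad \Gamma=\sum_{j\in\mathcal A(S)\setminus S}p_j\partial_j .$$
Finally, call $i$ *exposed* if there is $j\in H(i)$ with $i\notin H(j)$ and $\nu_jP_j\ne\nu_j$.

THEOREM 4.2. *We have $P=D+\Gamma$, and Lemma 3.1 applies. Moreover:*

(1) *The eigenvalues of $P$ are the numbers $E(\Lambda)$, each label contributing the multiplicity $\prod_{i\in S}\dim Z_i(\lambda_i)$.*

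(2) *The weights for which there is a resonance lie in finitely many hyperplanes through the origin. For all other weights, $P$ is similar to $D$.*

(3) *If, for every exposed $i$, all eigenvalues of $P_i$ have nonnegative real part, then $P$ is similar to $D$ for all weights.*

PROOF. By (1) of Section 3, the measures on the product form the direct sum of the $V_\Lambda$. The $i$th summand of $P$ kills $V_\Lambda$ unless $i\in\mathcal A(S)$. In that case it acts as $p_iT_i$ if $i\in S$, and as $p_i(I+\partial_i)$ if $i\notin S$. Thus $P=D+\Gamma$. The $T_i$ act on different factors and commute, so $D$ has the single eigenvalue $E(\Lambda)$ on $V_\Lambda$. This proves the first part.

Let $j$ be the first index added along a path. The coefficient of $p_j$ in $E$ is $1$ at the start, and is $0$ or $\lambda_j\ne1$ at the end. So each resonance is a nontrivial homogeneous linear condition on the weights, which proves the second part.

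Along an arrow $\Lambda\to\Lambda'$ that adds $j$, we have
$$E(\Lambda)-E(\Lambda')=p_j(1-\lambda_j)+\sum_{i\in\mathcal A(S):\,j\in H(i)}p_i\lambda_i . \tag{2}$$
An index $i\in S$ occurring in this sum is exposed, because $j\in\mathcal A(S)$ and $\delta_j\neq0$. Under the hypothesis of the third part, (2) therefore has positive real part. Hence there is no resonance. $\square$

The Jordan form of $D$ is given by Proposition 5.1 below, and Lemma 3.1 provides eigenvectors and $k$-step probabilities. In the reversible case of [5, 6], every resampled coordinate has $\delta_i=0$. For the other coordinates $\nu_i$ does not occur in $P$ and may be taken stationary. Then $\Gamma=0$, and we recover the spectra found there.

COROLLARY 4.3. *Suppose that each $P_i$ is diagonalizable with real spectrum, for instance reversible. Then $P$ is diagonalizable for all weights if and only if no exposed factor has a negative eigenvalue.*

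PROOF. The condition is sufficient by Theorem 4.2(3). Conversely, let $i$ be exposed through $j$, and let $\lambda_i<0$. There is an arrow from the label $(\{i\},\lambda_i)$ that adds $j$, and the corresponding block of $\Gamma$ is nonzero. In (2), $p_i$ has a negative coefficient and $p_j$ a positive one. So (2) vanishes for some positive weights, and Lemma 3.1(4) applies. $\square$

COROLLARY 4.4. *If each $P_i$ has a unique stationary law, then so does $P$, for all weights. It is*
$$\pi=\sum_{r=0}^n(\nu_1\otimes\cdots\otimes\nu_n)\big(\Gamma(1-D)^{-1}\big)^r .$$

PROOF. We have $E(\Lambda)=1$ for $S=\varnothing$, and $\operatorname{Re}E(\Lambda)<1$ otherwise. Apply Lemma 3.1(2), noting that the terms with $r\geq1$ have mass zero. $\square$

**5. The crossed product.** We now allow resonant weights. A *weighted chain* is a triple $(X,P,\nu)$ in which $P$ is $w$ times a stochastic matrix, for some $w\ge0$, and $\nu$ is a probability measure. The crossed and the nested product of two weighted chains are, respectively,
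$$P\otimes I+I\otimes P'\qquad\text{and}\qquad P\otimes J'+I\otimes P'.$$
Each has row sums $w+w'$ and is equipped with $\nu\otimes\nu'$.

Let $R=\mathbb C[z]$. A *marked module* is a finite-dimensional $R$-module with a distinguished element. Direct sums are marked by the sum of the marks. A weighted chain defines the module $\mathcal M(X)$, with $z$ acting as $P$, marked by $\nu$.

For $0\le a\le s$, let $B(\lambda,s,a)$ be the module $R/(z-\lambda)^s$ marked by $(z-\lambda)^a$. We call it *unmarked* if $a=s$. Every element of $R/(z-\lambda)^s$ is a unit times such a power, so every marked module is a direct sum of these blocks. We call such a list of blocks a *marked Jordan form*. The integers $a$ are not unique, and any valid choice may be used below. Forgetting them gives the usual Jordan form.

The crossed product distributes over direct sums, so it is enough to treat two blocks.

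PROPOSITION 5.1. *The crossed product of $B(\lambda,s,a)$ and $B(\lambda',s',a')$ is*
$$\bigoplus_{j=0}^{\min(s,s')-1}B(\lambda+\lambda',\,s+s'-1-2j,\,a_j).$$
*Here $a_j=a+a'-j$ if $a<s$, $a'<s'$, $j\le a+a'$ and*
$$\sum_{i=0}^j(-1)^i\binom{a+a'-j}{a-i}\frac{(s-1-i)!\,(s'-1-j+i)!}{i!\,(j-i)!}\ne0 . \tag{3}$$
*In all other cases the $j$th block is unmarked.*

PROOF. The product is $\mathbb C[x,y]/(x^s,y^{s'})$, marked by $x^ay^{a'}$, with $z-\lambda-\lambda'$ acting as $x+y$. Declare the monomials orthogonal, with
$$\|x^iy^{i'}\|^2=\frac{i!\,i'!}{(s-1-i)!\,(s'-1-i')!}.$$
The adjoint of multiplication by $x$ sends $x^i$ to $i(s-i)x^{i-1}$, and similarly for $y$. So $x+y$ and its adjoint define the tensor product of the irreducible representations of $\mathfrak{sl}_2$ of dimensions $s$ and $s'$.

By the Clebsch–Gordan theorem, this is an orthogonal sum of irreducible representations of dimensions $s+s'-1-2j$. The $j$th is generated under $x+y$ by a vector of degree $j$ orthogonal to the image of $x+y$, unique up to a scalar. Such a vector is
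$$e_j=\sum_{i=0}^j(-1)^i\,\frac{x^iy^{j-i}}{\|x^iy^{j-i}\|^{2}},$$
since its inner product with $(x+y)x^iy^{j-1-i}$ is $(-1)^{i+1}+(-1)^i=0$.

Suppose that the mark is nonzero. Its $j$th component vanishes if $j>a+a'$, and is otherwise a multiple of $(x+y)^{a+a'-j}e_j$. By orthogonality, it is nonzero exactly when $x^ay^{a'}$ occurs in that vector. Its coefficient there is the sum in (3). $\square$

**6. The nested product.**

6.1. *General properties.* For a marked module $(V,v)$ and $\xi\in\mathbb C$, adjoin a generator $g$ with $(z-\xi)g=v$:
$$\uparrow_\xi V=(V\oplus Rg)\big/R\big((z-\xi)g-v\big),\qquad\text{marked by }g .$$
This operation raises the dimension by one.

LEMMA 6.1. *A marked Jordan form of $\uparrow_\xi V$ is obtained from one of $V$ by changing only the blocks of eigenvalue $\xi$, as follows.*

- *Among the blocks with $a=0$, a largest one is lengthened by one and keeps $a=0$. The others become unmarked. If there is no such block, $B(\xi,1,0)$ is added.*
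- *In every block with $0<a<s$, the integer $a$ is lowered by one.*

PROOF. Put $x=z-\xi$. Let $e$ be the sum of the generators of the blocks with eigenvalue $\xi$ and $a=0$. If there are such blocks, $e$ may replace the generator of a largest one.

We can write $v=e+xv'$. Here $v'$ has component $x^{a-1}$ in each block of eigenvalue $\xi$ with $0<a<s$. In the blocks of other eigenvalues, where $x$ is invertible, its components are unit multiples of those of $v$.

The element $g'=g-v'$ satisfies $xg'=e$. So $\uparrow_\xi V$ is the direct sum of $Rg'$, which is one longer than $Re$, and the remaining blocks. Its mark is $g'+v'$. $\square$

Given a weighted chain $(X',P',\nu')$ with row sums $w'$, let $Z'$ be its submodule of mass zero, marked by $\delta'=\nu'(P'-w')$. A marked Jordan form of $Z'$ is obtained from one of $\mathcal M(X')$ by deleting one block of eigenvalue $w'$ and unmarking the others of that eigenvalue. Indeed, $w'$ is semisimple, while the blocks of other eigenvalues lie in $Z'$ and $z-w'$ is a unit on them.

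PROPOSITION 6.2. *The marked module of $P\otimes J'+I\otimes P'$ is the direct sum, over the blocks $B(\lambda,s,a)$ of $(X,P,\nu)$, of the modules*
$$(\uparrow_\xi)^sZ'\ \oplus\ (Z')^{\oplus(s-1)},\qquad \xi=\lambda+w',$$
*with the following marks. If $a=s$, all marks are erased. If $a<s$, the mark of the first summand is multiplied by $(z-\xi)^a$. One of the other copies of $Z'$ keeps its mark if $0<a<s$, and the rest are unmarked.*

Multiplying a mark by $(z-\xi)^a$ adds $a$ to the third index of each block of eigenvalue $\xi$, up to the size of that block. It does not affect the other blocks.

PROOF. For each block $B$, the space $B\otimes\mathcal M(X')$ is invariant. Let $u$ generate $B$, and put
$$u_i=u(P-\lambda)^i,\qquad g_i=u_i\otimes\nu',\qquad x=z-\xi .$$
Each $u_i\otimes Z'$ with $i<s$ is a submodule isomorphic to $Z'$. Moreover $xg_i=g_{i+1}+u_i\otimes\delta'$ and $g_s=0$. By induction,
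$$x^kg_0=g_k+\iota_k(\delta'),\qquad\text{where }\ \iota_k(v)=\sum_{i<k}u_i\otimes x^{k-1-i}v .$$
For $1\le k\le s$, the maps $\iota_k$ are embeddings of modules. By triangularity, $B\otimes Z'$ is the direct sum of their images.

Since $x^sg_0=\iota_s(\delta')$, the module $Rg_0+\iota_s(Z')$ is a quotient of $(\uparrow_\xi)^sZ'$, with $g_0$ as the image of the mark. Together with $\iota_1(Z'),\dots,\iota_{s-1}(Z')$, it spans $B\otimes\mathcal M(X')$, whose dimension is $s+s\dim Z'$. Hence the quotient map is an isomorphism and the sum is direct.

Finally, the mark is $g_a$. It equals $0$ if $a=s$, and $x^ag_0-\iota_a(\delta')$ if $a<s$, where $\iota_0=0$. $\square$

6.2. *The Jordan form.* A poset is *series-parallel* if it is built from single points by disjoint unions and ordinal sums.

THEOREM 6.3. *Let $P$ be a first crested product or, more generally, a crested product over a series-parallel poset. For arbitrary stochastic matrices $P_i$, laws $\nu_i$ and weights $p_i$, the Jordan form of $P$ is obtained from marked Jordan forms of the $(X_i,p_iP_i,\nu_i)$. One applies Proposition 5.1 at each disjoint union, and Proposition 6.2 with Lemma 6.1 at each ordinal sum.*

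PROOF. By Definition 4.1, a disjoint union of posets gives the crossed product of the corresponding weighted chains. In an ordinal sum, every index of the upper poset resamples all coordinates of the lower one. This gives their nested product.

For a first crested product, let $P^{[k]}$ be the weighted chain on the coordinates $k,\dots,n$. It is the crossed product of $p_kP_k$ and $P^{[k+1]}$ if $k\in C$, and their nested product if $k\in N$. $\square$

Suppose now that $P$ is a first crested product with diagonalizable factors. Put $w_k=\sum_{i\ge k}p_i$. Let $\Sigma_k$ consist of $1$ and the visible eigenvalues of $P_k$. Define $f_{n+1}(z)=z$ and
$$f_k(z)=\begin{cases}\operatorname{lcm}_{\lambda\in\Sigma_k}f_{k+1}(z-p_k\lambda),&k\in C,\\[4pt] \dfrac{f_{k+1}(z)}{z-w_{k+1}}\displaystyle\prod_{\lambda\in\Sigma_k}(z-w_{k+1}-p_k\lambda),&k\in N.\end{cases}$$
If $S\neq\varnothing$ and $k=\max S$ belongs to $N$, define the *depth* of $\Lambda$ to be one plus the order of vanishing of $f_{k+1}(z)/(z-w_{k+1})$ at $w_{k+1}+p_k\lambda_k$. All other labels have depth one.

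COROLLARY 6.4. *The number of Jordan blocks of $P$ with eigenvalue $\xi$ and size at least $s$ is the sum of $\dim V_\Lambda$ over the labels of depth $s$ with $E(\Lambda)=\xi$. In particular, $P$ is diagonalizable if and only if every label has depth one.*

PROOF. We prove this for $P^{[k]}$ by descending induction, starting from the zero operator on one point. We prove at the same time that every block is unmarked or has $a=0$, and that $f_k$ is the minimal polynomial of the mark. The blocks of $p_kP_k$ have size one, and the marked ones have the eigenvalues $p_k\lambda$ with $\lambda\in\Sigma_k$.

Let $k\in C$. Each eigenvalue $\lambda$ of $P_k$, counted with multiplicity, contributes a copy of the previous list shifted by $p_k\lambda$. The marks survive exactly in the copies that come from marked blocks. This gives the formula for $f_k$. The values $E(\Lambda)$ undergo the same shifts, and the labels with $S=\{k\}$ have depth one, as required.

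Let $k\in N$. Each eigenvalue $\lambda$ contributes $\uparrow_\xi Z'$ with $\xi=w_{k+1}+p_k\lambda$, where $Z'$ is the mass zero part of $P^{[k+1]}$. Its mark has minimal polynomial $(z-\xi)f_{k+1}(z)/(z-w_{k+1})$ before any erasure. This again gives the formula for $f_k$.

The copies of $Z'$ account for the labels with $\max S>k$. By Lemma 6.1, passing to $\uparrow_\xi Z'$ lengthens one block of size $b$, possibly zero, where $b$ is the order of $f_{k+1}(z)/(z-w_{k+1})$ at $\xi$. This adds one to the number of blocks of size at least $b+1$ and changes no other count. It accounts for the labels with $S\subseteq\{k\}$. For $S=\varnothing$ we have $b=0$, since $\xi=w_k$ exceeds the spectral radius of $P^{[k+1]}$. $\square$

EXAMPLE 6.5. Take $N=\{1,\dots,n\}$, $X_k=\{0,1\}$, uniform $\nu_k$, and $p_k$ proportional to $3^{-k}$. Let $P_k$ be a nonsymmetric stochastic matrix with positive entries and second eigenvalue $-w_{k+1}/p_k\in(-\frac12,0]$. Every factor is reversible, and its second eigenvalue is visible.

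Then $f_k=(z-w_k)z^{n-k+1}$, and $E(\Lambda)=0$ whenever $S\ne\varnothing$. For $1\le s\le n$, there are exactly $2^{n-s}$ blocks of eigenvalue $0$ and size at least $s$. From the worst starting point, the chain is exactly stationary after $n$ steps, and not before.

6.3. *Other posets.* Let $\Delta$ be a simplicial complex on a finite set $B$, with $B\notin\Delta$. Let $\mathcal R_\Delta$ be the quotient of $\mathbb C[x_b:b\in B]$ by the squares of the variables and the monomials of the nonfaces. Finding the Jordan type of multiplication by $\sum_bx_b$ on $\mathcal R_\Delta$ includes deciding the weak and strong Lefschetz properties of this element. This problem already occurs for posets with two levels.

PROPOSITION 6.6. *There is a crested product of reversible two-state chains over a poset with two levels that has a direct summand similar to a positive multiple of $1+\sum_bx_b$ acting on $\mathcal R_\Delta$.*

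PROOF. Take one lower index for each $b\in B$. Take one upper index for each nonempty $A\subseteq B$, with $H(A)=A$. By Möbius inversion, there are real numbers $t_A$ such that
$$|B\setminus S|+\sum_{\varnothing\ne A\subseteq B\setminus S}t_A=\mathbf 1_{\{S\in\Delta\}}\qquad(S\subseteq B).$$
Fix $c>\max|t_A|$. Let all resampling laws be uniform. Let both rows of $P_b$ be $(1/3,2/3)$, and let $P_A$ be symmetric with second eigenvalue $t_A/c$. Take weights $p_b=p$ and $p_A=cp$.

The space $\bigotimes_AZ_A\otimes\bigotimes_b\mathcal M(X_b)$ is a direct summand. Let $e_S$ be its basis vector with factor $\delta_b$ for $b\in S$ and $\nu_b$ for $b\notin S$. Then
$$e_SP=p\,\mathbf 1_{\{S\in\Delta\}}e_S+p\sum_{b\notin S}e_{S\cup\{b\}}.$$
The nonfaces span an invariant subspace on which $P$ is nilpotent. On the quotient, $P$ acts as $p(1+\sum x_b)$ on $\mathcal R_\Delta$. This quotient is therefore isomorphic to the generalized eigenspace of $p$. $\square$

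**7. The second crested product.**

7.1. *General theory.* Let $|X|=n$ and $1\le h\le n-1$, and put $m=n-h$. Let $\Omega_h$ be the set of $h$-subsets of $X$. Let $\Theta_h$ be the set of functions $\theta$ from some $A\in\Omega_h$ to a finite set $Y$ of colours.

Take any stochastic matrices $K$ on $\Omega_h$ and $Q$ on $Y$, and any probability measure $\nu$ on $Y$. Define $Z,T,\delta$ from $(Q,\nu)$ as in Section 3. For $0<p_0<1$, put
$$P=p_0M+(1-p_0)\widetilde K .$$
Here $M$ applies $Q$ to the colour of a uniformly chosen point of the domain. The matrix $\widetilde K$ moves the domain from $A$ to $A'$ with probability $K(A,A')$. It keeps the colours on $A\cap A'$ and draws those on $A'\setminus A$ independently from $\nu$.

In [5], $Q$ is symmetric, $\nu$ is uniform, and $K$ is the *Bernoulli–Laplace chain*, which exchanges a uniform point of $A$ with a uniform point of $X\setminus A$.

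For $|S|=\ell\le h$, let $K_S$ be the principal submatrix of $K$ indexed by the sets containing $S$.

THEOREM 7.1. *The eigenvalues of $P$ are*
$$E=(1-p_0)\kappa+\frac{p_0}{h}\Big(h-\ell+\sum_{x\in S}\lambda_x\Big),$$
*where $|S|=\ell\le h$, $\kappa$ is an eigenvalue of $K_S$, and the $\lambda_x$ are eigenvalues of $T$, all counted with multiplicity. For all but finitely many $p_0$, and for all $p_0$ if $\nu Q=\nu$, the matrix $P$ is similar to*
$$D=\bigoplus_S\Big[(1-p_0)K_S\otimes I+\frac{p_0}{h}\,I\otimes\Big((h-\ell)I+\sum_{x\in S}T_x\Big)\Big],$$
*where $T_x$ is $T$ acting on the factor $x$ of $Z^{\otimes S}$.*

PROOF. For $A\supseteq S$, consider the measures on $Y^A$ that have a factor in $Z$ at each point of $S$ and the factor $\nu$ at each other point. As $A$ varies, they span a space $V_S\cong\mathbb C^{\{A\supseteq S\}}\otimes Z^{\otimes S}$. We have $\mathcal M(\Theta_h)=\bigoplus_SV_S$.

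Removing a point from the domain replaces its factor by the mass of that factor. So a move that removes a point of $S$ contributes zero, and $\widetilde K$ acts on $V_S$ as $K_S\otimes I$. By (1), on the part of $V_S$ with domain $A$,
$$hM=(h-\ell)I+\sum_{x\in S}T_x+\sum_{x\in A\setminus S}\partial_x .$$
Thus Lemma 3.1 applies with the labels $(S,\kappa,(\lambda_x))$. An arrow adds a point with a visible eigenvalue and may change $\kappa$.

A resonance from $(S,\kappa,\cdot)$ to $(S',\kappa',\cdot)$ requires
$$(1-p_0)(\kappa-\kappa')+\frac{p_0}h\sum_{x\in S'\setminus S}(1-\lambda_x)=0 . \tag{4}$$
The left side is affine in $p_0$ and nonzero at $p_0=1$, so it has at most one root. If $\nu Q=\nu$, there are no arrows. $\square$

From now on, $K$ is the Bernoulli–Laplace chain. We use the classical spectrum of the Johnson graph on the $j$-subsets of a $(j+m)$-set (see [7]). Its eigenvalues are $(j-r)(m-r)-r$, with multiplicities $\binom{j+m}r-\binom{j+m}{r-1}$, for $0\le r\le\min(j,m)$.

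COROLLARY 7.2. *In Theorem 7.1, $K_S$ is symmetric, with eigenvalues*
$$\kappa=\frac{(h-\ell-r)(m-r)-r}{hm},\qquad 0\le r\le\min(h-\ell,m),$$
*of multiplicities $\binom{n-\ell}{r}-\binom{n-\ell}{r-1}$. Under the stationary law, the domain is uniform and the colours are independent with law*
$$\mu=(1-p_0)\,\nu\,(I-p_0Q)^{-1}.$$
*If $Q$ is diagonalizable with real spectrum, then $P$ is diagonalizable for all $p_0$ if and only if $\nu Q=\nu$.*

PROOF. The matrix $hmK_S$ is the adjacency matrix of a Johnson graph with $j=h-\ell$. In particular, the eigenvalue $1$ of $P$ is simple.

Applied to the proposed law, $M$ replaces a uniformly chosen factor $\mu$ by $\mu Q$, and $\widetilde K$ replaces one by $\nu$. Stationarity follows from $p_0\mu Q+(1-p_0)\nu=\mu$.

Finally, suppose that $\nu Q\neq\nu$, and let $\lambda$ be visible. Take the label with $S=\varnothing$, $r=1$, and the label with $S'=\{x\}$, $r=0$, $\lambda_x=\lambda$. Equation (4) becomes $p_0(1-\lambda)=(1-p_0)h/m$, which has a root in $(0,1)$. The vector $A\mapsto\mathbf 1_{\{x\in A\}}-h/n$ belongs to the first label. It is a nonzero constant on the sets containing $x$, so the corresponding block of $\Gamma$ is nonzero. Lemma 3.1(4) applies. $\square$

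7.2. *Convergence to equilibrium.* Assume that $\nu$ is strictly positive and $\nu Q=\nu$. This includes every chain considered in [5, Section 7]. Let $d_\theta(t)$ be the total variation distance between $e^{t(P-I)}(\theta,\cdot)$ and the stationary law. Let $t_{\rm mix}(\varepsilon)$ be the first time at which $\max_\theta d_\theta(t)\le\varepsilon$. Put
$$\alpha=\frac{1-p_0}h,\quad \beta=\frac{p_0}h,\quad \rho=\frac hn,\quad k=\min(h,m),\quad u=e^{-\alpha t},\quad v=e^{-\alpha nt/m}.$$
Let $A$ be the domain of $\theta$. For $x\in A$, let $1+g_x$ be the density of $e^{\beta t(Q-I)}(\theta(x),\cdot)$ with respect to $\nu$.

Let $\phi(s)=s^2$ for $|s|\le1$ and $\phi(s)=2|s|-1$ otherwise. Define
$$\Phi=\min(kv,nv^2),\qquad \Psi=\rho\sum_{x\in A}\nu\big(\phi(ug_x/\rho)\big),\qquad \Xi_\theta(t)=\Phi+\Psi .$$

THEOREM 7.3. *There is an absolute constant $c$ such that, for all $n,h,Y,Q,\nu,p_0,\theta$ and $t$,*
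$$1-\frac{c}{\Xi_\theta(t)}\le d_\theta(t)\le c\sqrt{\Xi_\theta(t)} .$$

PROOF. The value of $c$ may change from line to line. We use two standard facts.

- By Chebyshev's inequality, if the means of a statistic under two laws differ by $b$, and both variances are at most $\sigma^2$, then the laws are at distance at least $1-8\sigma^2/b^2$.
- In a symmetric exclusion process with a deterministic initial state, the occupation variables of distinct sites are negatively correlated [12, Chapter VIII, Proposition 1.7]. Hence the number of particles, or of holes, in any set has variance at most its mean.

Each particle jumps at rate $\alpha$ to a uniform empty site. Let $A_t$ be the domain at time $t$, and put $\zeta=|A\cap A_t|$. Let $U\subseteq A$ be the set of particles that have not jumped. The events $\{x\in U\}$ are independent, of probability $u$.

The law of $(A_t,U)$ is invariant under the permutations of $X$ that preserve $A$. Given $(A_t,U)$, the colours are independent, with law $(1+g_x)\nu$ on $U$ and $\nu$ elsewhere. A given site empties at rate $\alpha$ and fills at rate $\alpha h/m$, so
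$$\mathbb P(x\in A_t)=\rho+(1-\rho)v\qquad(x\in A).$$

*Step 1: the domain.* Let $d^0$ be the distance of $A_t$ from the uniform law. By symmetry, it equals the distance of $\zeta$ from its equilibrium law.

The mean of $\zeta$ exceeds its equilibrium value by $hmv/n\in[kv/2,kv]$. Counting particles in $A$ if $h\le m$, and holes outside $A$ otherwise, we get $\operatorname{Var}\zeta\le k^2/n+kv$. The same bound holds at equilibrium. Therefore
$$d_\theta(t)\ge d^0\ge1-c/\Phi . \tag{5}$$

The process $\zeta$ is a birth and death chain started at its top state. A monotone coupling with the stationary chain gives $d^0\le kv$. Next put $\gamma=nv^2$. The usual $L^2$ bound for a reversible chain with a transitive group of symmetries gives
$$4(d^0)^2\le\sum_{r=1}^k\binom nr v^{2r(n-r+1)/n}\le\sum_{r=1}^k\frac{n^{r(r-1)/n}}{r!}\,\gamma^{\,r(n-r+1)/n}.$$
Concavity of the logarithm gives $n^{(r-1)/n}\le r$. Also $r(n-r+1)/n\ge(r+1)/2$ for $r\le n/2$. If $e\sqrt\gamma\le1/2$, the sum is thus at most $\sum_{r\ge1} e^r\gamma^{(r+1)/2}\le2e\gamma$. Combining the two estimates with $d^0\le1$, we obtain
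$$d^0\le c\sqrt\Phi . \tag{6}$$

*Step 2: truncation.* Put $f_x=ug_x/\rho$ and $\Psi_x=\nu(\phi(f_x))$, so that $\Psi=\rho\sum_x\Psi_x$. Let $\bar f_x=\max(-1,\min(f_x,1))$ and $\psi_x=\bar f_x-\nu(\bar f_x)$. We have $\nu(f_x)=0$ and $|f_x-\bar f_x|\le\phi(f_x)/2$. It follows that
$$|\psi_x|\le2,\qquad\nu(\psi_x^2)\le\min(1,\Psi_x),\qquad\nu|f_x-\psi_x|\le\Psi_x,\qquad\nu(f_x\psi_x)\ge\Psi_x/2 . \tag{7}$$

*Step 3: the upper bound.* Given $(A_t,|U|)$, the set $U$ is a uniform subset of $A\cap A_t$ of the given size. The conditional density of the colours with respect to $\nu^{\otimes A_t}$ is
$$G=\mathbb E\Big[\prod_{x\in U}(1+g_x)\,\Big|\,A_t,|U|\Big].$$
Thus $d_\theta(t)\le d^0+\frac12\mathbb E\|G-1\|_1$.

Define $G'$ in the same way, with $g'_x=\rho\psi_x/u$ in place of $g_x$. Expand $1+g'_x=(1+g_x)+(g'_x-g_x)$ and use $\|1+g_x\|_1=1$. By (7),
$$\mathbb E\|G-G'\|_1\le\prod_{x\in A}\big(1+u\|g_x-g'_x\|_1\big)-1\le e^\Psi-1 .$$

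The products $\prod_{x\in S}g'_x$ are orthogonal. For $S\subseteq A\cap A_t$, the conditional probability that $S\subseteq U$ is at most $(|U|/\zeta)^{|S|}$. Hence
$$\|G'-1\|_2^2\le e^W-1,\qquad W=\frac{|U|^2}{\zeta^2}\sum_{x\in A\cap A_t}\|g'_x\|_2^2 ,$$
where ratios with $\zeta=0$ are read as zero. Since also $\|G-1\|_1\le2$, we get $\|G-1\|_1\le\|G-G'\|_1+2\sqrt W$ whether or not $W\le1$.

Given $(\zeta,|U|)$, the set $A\cap A_t$ is a uniform $\zeta$-subset of $A$. So (7) yields $\mathbb E[W\mid\zeta,|U|]\le|U|^2\Psi/(\zeta nu^2)$. By Jensen's inequality and symmetry, for any $x\in A$,
$$\mathbb E\sqrt W\le\frac{\sqrt\Psi}{u\sqrt n}\,\mathbb E\frac{|U|}{\sqrt\zeta}=\frac{h\sqrt\Psi}{\sqrt n}\,\mathbb E\big[\zeta^{-1/2}\mid x\in U\big].$$

Given $x\in U$, the other particles perform Bernoulli–Laplace dynamics on $X\setminus\{x\}$. Thus $\zeta=1+\zeta'$, where $\zeta'$ has mean $b\ge(h-1)^2/(n-1)$ and variance at most $b$. Splitting according to whether $\zeta'\le b/2$, Chebyshev's inequality gives
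$$\mathbb E\frac1{1+\zeta'}\le\min\Big(1,\frac6b\Big)\le\frac7{1+b}\le\frac{7n}{h^2}.$$
The last step is the Cauchy–Schwarz inequality. Therefore $\mathbb E\sqrt W\le\sqrt{7\Psi}$, and by (6),
$$d_\theta(t)\le c\sqrt\Phi+\tfrac12(e^\Psi-1)+\sqrt{7\Psi}.$$
This proves the upper bound, which is trivial when $\Xi_\theta(t)>1$.

*Step 4: the lower bound.* By (5), we may assume that $\Psi\ge\Phi$. For $x\in A$, let $F_x$ be the value of $\psi_x$ at the colour of site $x$, and zero if $x$ is empty. Put $F=\sum_{x\in A}F_x$. At equilibrium, $F$ has mean zero and variance $\rho\sum_x\nu(\psi_x^2)\le\Psi$.

At time $t$, we have $\mathbb E[F_x\mid A_t,U]=\mathbf 1_{\{x\in U\}}\nu(g_x\psi_x)$. The colours are conditionally independent and the events $\{x\in U\}$ are independent, so the $F_x$ are uncorrelated. Moreover,
$$\mathbb EF=\rho\sum_x\nu(f_x\psi_x)\ge\Psi/2,\qquad \mathbb EF_x^2=\big(\rho+(1-\rho)v\big)\nu(\psi_x^2)+\rho\,\nu(f_x\psi_x^2).$$
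Writing $f_x=\psi_x+(f_x-\psi_x)$ and using (7), we get $\nu(f_x\psi_x^2)\le6\Psi_x$.

It remains to bound $(1-\rho)v\sum_x\nu(\psi_x^2)$. If $v\le\rho$, this is at most $\Psi$. If $v>\rho$, it is at most $h(1-\rho)v\le kv$, and in this case $kv=\Phi$. Hence $\operatorname{Var}F\le9\Psi$, and $d_\theta(t)\ge1-c/\Psi$. $\square$

Let $t_*$ be the first time at which $\max_\theta\Xi_\theta(t)\le1$. Recall that a sequence of chains has *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

COROLLARY 7.4. *The following hold.*

(1) *For every $\varepsilon\in(0,1)$ there is $c_\varepsilon$, depending only on $\varepsilon$, such that*
$$|t_{\rm mix}(\varepsilon)-t_*|\le c_\varepsilon\,\frac h{1-p_0}.$$

(2) *Consider any sequence of these chains with $|Y|\ge2$ and $p_0$ bounded away from $1$. The data $n,Y,Q,\nu$ may vary arbitrarily. The sequence has cutoff if and only if $h\to\infty$.*

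(3) *Fix $p_0$, $\varepsilon$ and an irreducible $Q$ that is reversible with respect to $\nu$, with second largest eigenvalue $\lambda_1$. Uniformly in $1\le h\le n-1$,*
$$t_{\rm mix}(\varepsilon)=h\max\left\{\frac{(n-h)\log\min(h,n-h,\sqrt n)}{(1-p_0)\,n},\ \frac{\log\min(h,\sqrt n)}{1-p_0\lambda_1}\right\}+O(h).$$

PROOF. The function $\phi$ is convex and vanishes at $0$. The functions $g_x$ evolve by Markov operators that preserve $\nu$, and $n/m\ge1$. Jensen's inequality therefore gives
$$\Xi_\theta(t+s)\le e^{-\alpha s}\,\Xi_\theta(t).$$
So $\max_\theta\Xi_\theta$ is at most $e^{-\alpha s}$ at time $t_*+s$. For $0<s\le t_*$, it is at least $e^{\alpha s}$ at time $t_*-s$. Theorem 7.3 now gives (1).

For (2), take an eigenfunction of $Q$ with $\nu$-mean zero and eigenvalue $\lambda$. Start all particles from a colour at which its modulus is largest. Testing against this eigenfunction gives
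$$\nu|g_x|\ge e^{-\beta t(1-\operatorname{Re}\lambda)}.$$
Put $\omega=ue^{-\beta t(1-\operatorname{Re}\lambda)}$, so that $\omega\ge e^{-2t/h}$. By Jensen's inequality,
$$\Psi\ge h\rho\,\phi(\omega/\rho)\ge\min(h\omega,n\omega^2)\ge he^{-4t/h}. \tag{8}$$
Hence $t_*\ge\frac14h\log h$, and (1) gives cutoff when $h\to\infty$.

Suppose instead that $h$ is bounded along a subsequence. Since $\Xi_\theta(t)\le5hu$, we have $t_{\rm mix}(1/4)=O(1/\alpha)$ there. On the other hand, $v$ is a nontrivial eigenvalue of $e^{t(P-I)}$. Thus
$$\max_\theta d_\theta(t)\ge\tfrac12v\ge\tfrac12e^{-(h+1)\alpha t}.$$
For small $\varepsilon$, it follows that $t_{\rm mix}(\varepsilon)\ge2t_{\rm mix}(1/4)$ along the subsequence. There is no cutoff.

For (3), take $\lambda=\lambda_1$, so that $\omega=e^{-(1-p_0\lambda_1)t/h}$. The spectral expansion of $Q$ gives $\|g_x\|_\infty=O(e^{-\beta t(1-\lambda_1)})$. Together with (8), this shows that $\max_\theta\Psi$ is comparable to $\min(h\omega,n\omega^2)$, with constants depending only on $Q$. Both this quantity and $\Phi$ decay at rate at least $\alpha$. So $t_*$ is, up to $O(1/\alpha)$, the later of the two times at which they equal $1$. These are the two terms in the statement. $\square$
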